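\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lifting tropical theta-characteristics via double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Caporaso, Melo and Pacini counting the even and the odd theta-characteristics with a given specialization to a weighted tropical curve. We deduce it from one congruence, proved on a double cover, with no use of spin curves or their moduli. The proof works also in residue characteristic $2$.
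\end{abstract}

\maketitle

\noindent MSC (2020): 14H40, 14T20.

\noindent Keywords: Theta-characteristic, tropical curve, double cover, specialization.

\section{Introduction}

Let $K$ be an algebraically closed non-Archimedean field with $\operatorname{char}K\neq2$, and let $X$ be a smooth projective curve of genus $g$ over $K$. The canonical bundle of $X$ has $2^{2g}$ square roots, its theta-characteristics. Such a root $L$ is called even or odd according to the parity of $h^0(L)$, and the even ones outnumber the odd ones by $2^g$.

Let $\Gamma$ be the skeleton of $X$, and let $b$ be its first Betti number. The square roots of the canonical class of $\Gamma$ are $2^b$ classes $[T_P]$, indexed by the cyclic subgraphs $P$. This is due to Zharkov \cite{Z} when $\Gamma$ is pure, i.e.\ when $b=g$, and to Caporaso, Melo and Pacini \cite{CMP} in general. Every theta-characteristic $L$ of $X$ specializes to one of them, say to $[T_{P_L}]$, and one wants to know how many even and odd lifts each $[T_P]$ has. The answer is \cite[Theorem 5.4]{CMP}: all classes have the same number of lifts, and the whole surplus of even theta-characteristics lies over $[T_0]$.

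After special cases treated by Chan and Jiradilok \cite{CJ} and by Panizzut \cite{P}, the pure case was settled by Jensen and Len \cite{JL}. They obtain the existence of lifts from the uniformization of the Jacobian, and then use that $[T_0]$ is not effective, which is false as soon as $b<g$. The proof of the general case in \cite{CMP} goes through Cornalba's moduli space of stable spin curves \cite{C}. It requires the existence, uniqueness and local equations of limit spin curves, the flatness of the scheme of spin curves and the multiplicities of its fibers, the invariance of parity in the limit, and Harris's count of theta-characteristics on singular curves \cite{H}.

In this paper we prove the general case (Theorem~\ref{main}) without any of these tools. In Proposition~\ref{key} we attach to each set of edges $A$ a $2$-torsion line bundle $\eta_A$ on $X$ such that
\[
h^0(L)+h^0(L\otimes\eta_A)\equiv |A\cap P_L| \pmod 2
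\]
for every theta-characteristic $L$. The left hand side is the dimension of the space of sections of $L$ on a double cover of $X$. We find its parity by moving points from one sheet to the other until no section is left. The theorem, including the existence of lifts, then follows from the orthogonality of characters. Besides textbook facts on curves, we quote only the classical theory of theta-characteristics on a smooth curve, the standard properties of the specialization of divisors, and the lifting of \'etale covers. Unlike \cite[Section 5]{CMP}, we need no assumption on the residue characteristic.

Several ingredients come from earlier work. The effect of moving a point to the other sheet (Lemma~\ref{flip}) was found by Mumford \cite{M}, and Lemma~\ref{theta} is \cite[Proposition 3.3]{CMP}; we include short proofs of both. The use of the Riemann--Mumford relation in this problem is due to Jensen and Len. They also use parities of slopes and covering spaces of $\Gamma$, and Lemma~\ref{cover} is an explicit form of the computation behind their combinatorial description of the Weil pairing; see \cite[Sections 5 and 6]{JL} and also \cite{D}. Lemma~\ref{vanish} is an instance of the maximum principle used for metrized complexes by Amini and Baker \cite{AB}. What we add is the congruence above, and the observation that it implies the whole theorem.

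\section{Preliminaries}

\subsection{Tropical curves}
We follow the notation of \cite{CMP}. A tropical curve $\Gamma=(G,w,\ell)$ consists of a connected graph $G=(V,E)$, possibly with loops, weights $w\colon V\to\mathbb Z_{\ge0}$ and lengths $\ell\colon E\to\mathbb R_{>0}$. Its genus is $b_1(G)+\sum_v w(v)$. An edge $e$ has ends $u_e,v_e$ and mid-point $p_e$. A subset $P\subset E$ is \emph{cyclic} if $\deg_P(v)$ is even for all $v\in V$. The cyclic subsets form an $\mathbb F_2$-vector space $\cC_G$ of dimension $b_1(G)$. As $\cC_G$ is a subspace of $\mathbb F_2^E$, each of its characters has the form
\[
\chi_A(P)=(-1)^{|A\cap P|}\qquad\text{for some } A\subset E.
\]

A \emph{rational function} on $\Gamma$ is a continuous piecewise linear function $\phi$ with integer slopes. The coefficient $\ord_p\phi$ of its divisor $\dv\phi$ at $p$ is the sum of the outgoing slopes at $p$. This divisor determines $\phi$ up to an additive constant. We write $\sim$ for linear equivalence. Let $\lambda_e$ be the function equal to the distance from $V$ on the edge $e$, and to zero elsewhere. Then
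\begin{equation}\label{tent}
\dv\lambda_e=u_e+v_e-2p_e.
\end{equation}
The canonical divisor is $K_\Gamma=\sum_{v\in V}(2w(v)-2+\deg_G(v))v$.

\subsection{Specialization}\label{spec}
Let $R$ be the valuation ring of $K$ and $k$ its residue field. We take $K$ to be complete and nontrivially valued, which is harmless since the counts we are after do not change under extension of $K$.

Let $\cX$ be a semistable model of $X$ over $R$, for instance the stable one, and let $\Gamma=(G,w,\ell)$ be its skeleton. Thus $G$ is the dual graph of $\cX_k$, and $w(v)$ is the genus of the normalization $C_v$ of the component corresponding to $v$. Each half-edge $h$ at $v$ gives a point $x_h\in C_v$ lying over a node, and we denote by $C_v^\circ$ the complement of these points. At the node $e$ the model has an \'etale local equation $st=a_e$, and $\ell(e)=\val(a_e)$.

The retraction $\tau\colon X(K)\to\Gamma$ sends a point $x$ to $v$ if its reduction $\bar x$ lies in $C_v^\circ$. If $\bar x$ is the node $e$, it sends $x$ to the point of $e$ with coordinate $\val(s(x))$. By Hensel's lemma every point of $C_v^\circ$ is a reduction, and every $p_e$ is in the image of $\tau$ (take $s=t=\sqrt{a_e}$). For a divisor $D=\sum n_xx$ on $X$ and a rational function $\phi$ on $\Gamma$ we set
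\[
\tau(D)=\sum_x n_x\tau(x),\qquad
\rho_v(D)=\sum_{\tau(x)=v}n_x\bar x,\qquad
\partial_v\phi=\sum_{h\text{ at }v}\phi'(h)\,x_h,
\]
where $\phi'(h)$ is the outgoing slope along $h$. The last two are divisors on $C_v$, of degrees $\tau(D)(v)$ and $\ord_v\phi$.

We shall use the \emph{slope formula} (\cite[Theorem 5.15]{BPR}; see also \cite[Section 4]{AB}). If $f\in K(X)^*$, the restriction $F$ of $\log|f|$ to $\Gamma$ is a rational function, and
\begin{equation}\label{slope}
\tau(\dv f)=\dv F,\qquad \rho_v(\dv f)=\dv f_v+\partial_vF,
\end{equation}
where $f_v\in k(C_v)^*$ is the reduction of a scalar multiple of $f$. In particular $\tau$ is defined on divisor classes. Moreover $\tau(K_X)\sim K_\Gamma$ (see \cite[Section 4]{AB}).

\subsection{Parity on smooth curves}
Let $\cS=\cS^+\sqcup\cS^-$ be the set of theta-characteristics of $X$, split into even and odd ones, and set $\eps(L)=(-1)^{h^0(L)}$. We recall two classical facts from \cite{M}. First, $|\cS^\pm|=N_g^\pm$, where
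\[
N_m^\pm=2^{m-1}(2^m\pm1).
\]
Second, for $L\in\cS$ and $2$-torsion line bundles $\eta,\mu$ we have the Riemann--Mumford relation
\[
\eps(L)\,\eps(L\otimes\eta)\,\eps(L\otimes\mu)\,\eps(L\otimes\eta\otimes\mu)=e_2(\eta,\mu),
\]
where $e_2$ is the Weil pairing, which is nondegenerate. If $\eta\neq\cO_X$, tensoring $L$ by some $\mu$ with $e_2(\eta,\mu)=-1$ changes the sign of $\eps(L)\eps(L\otimes\eta)$. Hence
\begin{equation}\label{sums}
\sum_{L\in\cS}\eps(L)=2^g,\qquad
\sum_{L\in\cS}\eps(L)\eps(L\otimes\eta)=
\begin{cases}2^{2g}&\text{if }\eta=\cO_X,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\begin{Lem}[Mumford]\label{flip}
Let $\pi\colon\wt X\to X$ be a connected \'etale double cover with involution $\iota$. Let $M$ and $D$ be divisors on $\wt X$, with $\pi_*M\sim K_X$. Then
\[
h^0(M+D-\iota D)\equiv h^0(M)+\deg D\pmod 2.
\]
\end{Lem}

\begin{proof}
Adding $D-\iota D$ does not change $\pi_*M$, so we can assume that $D$ is a point $x$. We have $M+\iota M\sim K_{\wt X}$, so Riemann--Roch gives
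\[
h^0(M+x)=h^0(\iota M-x)+1=h^0(M-\iota x)+1.
\]
Pick $f\in H^0(M+x)\ssm H^0(M-\iota x)$. Both $H^0(M)$ and $H^0(M+x-\iota x)$ lie between these two spaces, so it is enough to show that exactly one of them contains $f$. This means that the effective divisor $Z=M+x+\dv f$ contains exactly one of $x$ and $\iota x$. It does not contain both, by the choice of $f$. It contains at least one, because $\pi_*Z$ belongs to $|K_X+\pi(x)|$, which has $\pi(x)$ as a base point.
\end{proof}

\section{Tropical theta-characteristics and double covers}

\subsection{Representatives}
For $P\in\cC_G$ define, as in \cite{CMP},
\[
T_P=\sum_{v\in V}\Bigl(\frac{\deg_P(v)}2-1+w(v)\Bigr)v+\sum_{e\in E\ssm P}p_e.
\]
By \eqref{tent} we have $K_\Gamma-2T_P=\sum_{e\notin P}\dv\lambda_e$, so $2T_P\sim K_\Gamma$.

\begin{Lem}\label{theta}
If $T$ is a divisor on $\Gamma$ with $2T\sim K_\Gamma$, then $T\sim T_P$ for a unique $P\in\cC_G$.
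\end{Lem}

\begin{proof}
Write $K_\Gamma-2T=\dv\phi$. Since $\ord_p\phi$ is even for $p\notin V$, the parity of the slope of $\phi$ is constant on each edge. Let $P$ be the set of edges where it is even. For $v\in V$ we have, modulo $2$,
\[
\deg_G(v)\equiv\ord_v\phi\equiv\deg_G(v)-\deg_P(v),
\]
so $P$ is cyclic. For any $Q\in\cC_G$, the function $\phi-\sum_{e\notin Q}\lambda_e$ has divisor $2(T_Q-T)$. Hence $T_Q\sim T$ if and only if all its slopes are even, that is, if and only if $Q=P$.
\end{proof}

\subsection{Pull-back to a double cover}\label{covers}
Fix $A\subset E$. We define a covering space $\pi\colon\wt\Gamma\to\Gamma$ of degree $2$, with involution $\iota$, as follows. Over a vertex $v$ there are two vertices $v^+,v^-$ of weight $w(v)$. Over an edge $e$ there are two edges of length $\ell(e)$, which join $u_e^\pm$ to $v_e^\pm$ if $e\notin A$, and $u_e^\pm$ to $v_e^\mp$ if $e\in A$.

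Assume $\chi_A\neq1$. Then some cycle of $G$ has an odd number of edges in $A$. It lifts to a path from some $v^+$ to $v^-$, so $\wt\Gamma$ is connected. The divisor attached to the empty cyclic subgraph of $\wt\Gamma$ is $\wt T_0=\pi^*T_0$.

\begin{Lem}\label{cover}
For every $P\in\cC_G$ there is a divisor $\Delta$ on $\wt\Gamma$, supported on vertices and mid-points, such that
\[
\pi^*T_P\sim\wt T_0+\Delta-\iota\Delta\qquad\text{and}\qquad\deg\Delta=|A\cap P|.
\]
\end{Lem}

\begin{proof}
Write $P$ as an edge-disjoint union of oriented cycles, with $e$ going from $u_e$ to $v_e$. A vertex $v$ occurs $\deg_P(v)/2$ times among the $u_e$, and as many times among the $v_e$. Let $q_e$ be the mid-point of the lift of $e$ starting at $u_e^+$. Then
\[
\pi^*(T_P-T_0)=\sum_{e\in P}\bigl(u_e^++v_e^--q_e-\iota q_e\bigr).
\]
We apply \eqref{tent} on $\wt\Gamma$. If $e\in A$, then $u_e^++v_e^-\sim2q_e$, so the summand is equivalent to $q_e-\iota q_e$. If $e\notin A$, then $u_e^++v_e^+\sim2q_e$, so it is equivalent to $(q_e-v_e^+)-\iota(q_e-v_e^+)$. We can thus take $\Delta=\sum_{e\in P}q_e-\sum_{e\in P\ssm A}v_e^+$.
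\end{proof}

\section{Counting the lifts}

We return to the setting of Subsection~\ref{spec}. The next lemma holds for any curve with a semistable model, and we shall apply it to a double cover of $X$.

\begin{Lem}\label{vanish}
Let $M$ be a divisor on $X$ with $\tau(M)=T_0+\dv\phi$. For $v\in V$ consider the divisor $M_v=\rho_v(M)-\partial_v\phi$, of degree $w(v)-1$ on $C_v$. If $h^0(C_v,M_v)=0$ for all $v$, then $h^0(X,M)=0$.
\end{Lem}

\begin{proof}
Suppose that $Z=M+\dv f$ is effective, and set $\psi=\phi+F$, with $F$ as in \eqref{slope}. Then $T_0+\dv\psi=\tau(Z)\geq0$. Since the part of $T_0$ in the interior of an edge $e$ is the single point $p_e$, the slope of $\psi$ drops by at most $1$ along $e$. Being an integer, it cannot pass from positive to negative. Therefore $\psi$ attains its maximum at some vertex $v$, where $\partial_v\psi\le0$. By \eqref{slope},
\[
M_v+\dv f_v=\rho_v(Z)-\partial_v\psi\geq0,
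\]
so $h^0(C_v,M_v)\neq0$.
\end{proof}

For $L\in\cS$ we have $2\tau(L)=[K_\Gamma]$. By Lemma~\ref{theta} there is a unique $P_L\in\cC_G$ such that $\tau(L)=[T_{P_L}]$.

\begin{Prop}\label{key}
For every $A\subset E$ there is a $2$-torsion line bundle $\eta_A$ on $X$, trivial if and only if $\chi_A=1$, such that
\[
\eps(L)\,\eps(L\otimes\eta_A)=\chi_A(P_L)\qquad\text{for all }L\in\cS.
\]
\end{Prop}

\begin{proof}
If $\chi_A=1$ we take $\eta_A=\cO_X$. Otherwise let $\wt\Gamma$ be the connected cover of Subsection~\ref{covers}. Gluing two copies $C_{v^+},C_{v^-}$ of each $C_v$ as prescribed by $\wt\Gamma$, we get a connected \'etale double cover of $\cX_k$. Since $R$ is henselian and $\cX$ is proper, restriction to $\cX_k$ is an equivalence between the categories of finite \'etale covers \cite[Tag 0A48]{St}. So our cover extends, with its involution, to an \'etale double cover of $\cX$. Its generic fiber $\pi\colon\wt X\to X$ is connected, by semicontinuity of $h^0(\cO)$. An \'etale cover preserves the local equations at the nodes, hence $\wt X$ has skeleton $\wt\Gamma$, and $\tau$ commutes with $\iota$ and $\pi^*$. As $\operatorname{char}K\ne2$, we have $\pi_*\cO_{\wt X}=\cO_X\oplus\eta_A$ with $\eta_A$ of order exactly $2$.

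Fix $L\in\cS$, which we represent by a divisor. By the projection formula $h^0(\pi^*L)=h^0(L)+h^0(L\otimes\eta_A)$, so we must prove
\begin{equation}\label{goal}
h^0(\pi^*L)\equiv|A\cap P_L|\pmod2.
\end{equation}
Let $\Delta$ be given by Lemma~\ref{cover} for $P=P_L$. Choose a divisor $D$ on $\wt X$ with $\tau(D)=\Delta$, and set
\[
M=\pi^*L-D+\iota D.
\]
Then $\tau(M)=\wt T_0+\dv\phi$ for some $\phi$. As in Lemma~\ref{vanish}, we obtain two divisors $M_{v^+},M_{v^-}$ of degree $w(v)-1$ on each $C_v$.

We claim that $D$ can be chosen so that none of them has a nonzero section. The effective classes form a proper closed subset of $\Pic^{w(v)-1}(C_v)$, and $\Pic^0(C_v)$ is irreducible. So a general class of degree $0$, which we represent by a divisor $B_v$ supported on $C_v^\circ$, satisfies
\[
h^0(M_{v^+}-B_v)=h^0(M_{v^-}+B_v)=0.
\]
For each $v$, lift $B_v$ point by point from $C_{v^+}^\circ$ to $\wt X$, and add the result to $D$. This leaves $\tau(D)$ and $\phi$ unchanged and replaces $M_{v^\pm}$ by $M_{v^\pm}\mp B_v$, which proves the claim.

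For this choice $h^0(M)=0$, by Lemma~\ref{vanish}. Since $\pi_*M=2L\sim K_X$, Lemma~\ref{flip} gives $h^0(\pi^*L)\equiv\deg D\pmod 2$. As $\deg D=\deg\Delta=|A\cap P_L|$, this is \eqref{goal}.
\end{proof}

We can now prove \cite[Theorem 5.4]{CMP}. Denote by $n^+(P)$ and $n^-(P)$ the numbers of even and of odd theta-characteristics of $X$ specializing to $[T_P]$.

\begin{Thm}\label{main}
Let $X$ be a smooth projective curve of genus $g$ over an algebraically closed non-Archimedean field of characteristic different from $2$. Let $\Gamma=(G,w,\ell)$ be its skeleton, $b=b_1(G)$, and $P\in\cC_G$.
\begin{enumerate}
\item If $P\neq0$, then $n^+(P)=n^-(P)=2^{2g-b-1}$.
\item If $P=0$, then $n^\pm(0)=2^{2g-b-1}\pm2^{g-1}$. Equivalently,
\[
n^\pm(0)=2^b\sum_{\substack{U\subset V\\(-1)^{|U|}=\pm1}}\ \prod_{v\in U}N^-_{w(v)}\prod_{v\in V\ssm U}N^+_{w(v)}.
\]
\end{enumerate}
\end{Thm}

\begin{proof}
Let $\chi=\chi_A$ be a character of $\cC_G$. By Proposition~\ref{key} and \eqref{sums},
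\[
\sum_{L\in\cS^\pm}\chi(P_L)
=\sum_{L\in\cS}\frac{1\pm\eps(L)}2\,\eps(L)\,\eps(L\otimes\eta_A)
=2^{2g-1}\delta_{\chi,1}\pm2^{g-1},
\]
where $\delta$ is the Kronecker symbol. By orthogonality of the $2^b$ characters,
\[
n^\pm(P)=2^{-b}\sum_\chi\chi(P)\sum_{L\in\cS^\pm}\chi(P_L)
=2^{2g-b-1}\pm2^{g-1}\delta_{P,0}.
\]

To check the second form of (2), call $\Sigma^\pm$ the sum over $U$ appearing there. We have $N_m^++N_m^-=2^{2m}$, $N_m^+-N_m^-=2^m$ and $\sum_vw(v)=g-b$. Expanding the products $\prod_v(N^+_{w(v)}\pm N^-_{w(v)})$ gives
\[
\Sigma^++\Sigma^-=2^{2(g-b)},\qquad \Sigma^+-\Sigma^-=2^{g-b}.
\]
Hence $2^b\Sigma^\pm=2^{2g-b-1}\pm2^{g-1}$.
\end{proof}

\begin{rem}
For $b=g$ the theorem gives $2^{g-1}$ lifts of each parity over $[T_P]$ when $P\neq0$, and $2^g$ lifts, all even, over $[T_0]$. The latter have no sections by Lemma~\ref{vanish}, because every $M_v$ then has degree $-1$. This is \cite[Theorem 1.1]{JL}.
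\end{rem}

\begin{thebibliography}{CMP}

\bibitem[AB]{AB} O. Amini, M. Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. 362 (2015), 55--106.

\bibitem[BPR]{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013), 93--121; arXiv:1404.0279.

\bibitem[CMP]{CMP} L. Caporaso, M. Melo, M. Pacini, \emph{Theta-characteristics on tropical curves}, arXiv:2010.00894.

\bibitem[CJ]{CJ} M. Chan, P. Jiradilok, \emph{Theta characteristics of tropical $K_4$-curves}, arXiv:1503.05776.

\bibitem[C]{C} M. Cornalba, \emph{Moduli of curves and theta-characteristics}, Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989, 560--589.

\bibitem[D]{D} A. Deopurkar, \emph{Weil pairing on twisted curves}, arXiv:2310.09012.

\bibitem[H]{H} J. Harris, \emph{Theta-characteristics on algebraic curves}, Trans. Amer. Math. Soc. 271 (1982), 611--638.

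\bibitem[JL]{JL} D. Jensen, Y. Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. 24 (2018), 1391--1410; arXiv:1606.02282.

\bibitem[M]{M} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\bibitem[P]{P} M. Panizzut, \emph{Theta characteristics of hyperelliptic graphs}, arXiv:1511.07243.

\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\bibitem[Z]{Z} I. Zharkov, \emph{Tropical theta characteristics}, Contemp. Math. 527 (2010), 165--168; arXiv:0712.3205.

\end{thebibliography}

\end{document}
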